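\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\G}{\Gamma}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\ba}{\backslash}
\newcommand{\Ot}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\End}{\operatorname{End}}

\title[Coclosed eigenforms and representation equivalence]{Coclosed eigenforms and representation equivalence of constant curvature space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lauret, Miatello and Rossetti proved that two compact flat or hyperbolic manifolds are $q$-isospectral for all $q\le p$ exactly when their groups are $\tau_q$-equivalent for all $q\le p$. Their argument goes through the unitary dual of each isometry group. We give a short proof that is the same for every sign of the curvature and uses no classification of representations. It rests on one fact, obtained from the first nonzero term of a Taylor series: a radial coclosed eigenform that vanishes at its center is zero. We also recover their multiplicity formulas and their results on the $p$-spectrum of spherical space forms.
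\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the Euclidean space $\R^n$, or one of the spaces $S^n$, $\Hy^n$ of curvature $\pm1$ with $n\ge2$. Write $X=G/K$, where $G$ is the group of all isometries of $X$ and $K\simeq\Ot(n)$ is the stabilizer of a point $o$. Throughout, $\G$, $\G_1$, $\G_2$ are discrete cocompact subgroups of $G$ that act freely on $X$. The representation $R_\G$ of $G$ by right translations on $L^2(\G\ba G)$ is a Hilbert sum of irreducible ones, and $n_\G(\pi)$ denotes the number of summands in the class $\pi\in\widehat G$.

Let $\tau_p$ be the representation of $K$ on $\bigwedge^p(\C^n)$, and let $\widehat G_{\tau_p}$ consist of those $\pi\in\widehat G$ whose restriction to $K$ contains $\tau_p$. Following Pesce \cite{Pe}, one calls $\G_1$ and $\G_2$ \emph{$\tau_p$-equivalent} if $n_{\G_1}$ and $n_{\G_2}$ agree on $\widehat G_{\tau_p}$. Let $d_\ld(p,\G)$ be the multiplicity of $\ld$ as an eigenvalue of $\Delta=dd^*+d^*d$ on the $p$-forms of $\G\ba X$. Two quotients are \emph{$p$-isospectral} if these numbers agree for all $\ld$.

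Pesce \cite{Pe} showed that the two notions coincide for $p=0$. On spheres they coincide for every $p$ (see \cite{IT}, \cite{Pe}, \cite{GM}). Lauret, Miatello and Rossetti \cite{LMR} found flat manifolds for which they differ, and proved the following substitute in nonpositive curvature. Later work on such converse questions includes \cite{La}, \cite{LM} and \cite{BMS}.

\begin{thm}[{\cite[Thm.~1.5]{LMR}}]\label{thm:main}
Let $0\le p\le n$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\G_1\ba X$ and $\G_2\ba X$ are $q$-isospectral for $q=0,\dots,p$.
\item[(b)] $\G_1$ and $\G_2$ are $\tau_q$-equivalent for $q=0,\dots,p$.
\end{enumerate}
\end{thm}

The proof in \cite{LMR}, the only one we know of, lists the members of $\widehat G_{\tau_p}$ and computes the Casimir eigenvalue of each. For $\R^n$ the list comes from Mackey's theory. For $\Hy^n$ it comes from the classification of the unitary dual of the Lorentz group, with its complementary series, Langlands quotients and discrete series, and it depends on the parity of $n$ and on whether $p=\frac n2$.

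We shall see that no list is needed. Every representation $\pi$ of $G$ has a space $\Omega^p(\pi)$ of $p$-forms, on which $d$ and $d^*$ act (see Subsection~\ref{subsec:forms}). Set
$$
Z^p_\ld(\pi)=\{\omega\in\Omega^p(\pi): d^*\omega=0,\ \Delta\omega=\ld\omega\}.
$$
For $\pi=R_\G$ this is the space of coclosed $\ld$-eigenforms of degree $p$ on $\G\ba X$. We denote its dimension by $c_\ld(p,\G)$, and we put $c_\ld(-1,\G)=0$.

\begin{thm}\label{thm:mult}
For $0\le p\le n$ and $\ld\ge0$ there is at most one $\pi\in\widehat G$ with $Z^p_\ld(\pi)\ne0$. Call it $\pi_{p,\ld}$, and read $n_\G(\pi_{p,\ld})$ as $0$ if there is none. Then:
\begin{enumerate}
\item[(i)] $n_\G(\pi_{p,\ld})=c_\ld(p,\G)$ for every $\G$.
\item[(ii)] The representations $\pi_{p,\ld}$ with $\ld\ge0$ and $\pi_{p-1,\ld}$ with $\ld>0$ lie in $\widehat G_{\tau_p}$. Every $\pi\in\widehat G_{\tau_p}$ that occurs in some $R_\G$ is one of them.
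\end{enumerate}
\end{thm}

\begin{coro}\label{coro:criterion}
The groups $\G_1$ and $\G_2$ are $\tau_p$-equivalent if and only if they have the same numbers $c_\ld(p,\cdot)$ for $\ld\ge0$ and the same numbers $c_\ld(p-1,\cdot)$ for $\ld>0$.
\end{coro}

Theorem~\ref{thm:main} follows at once, because the Hodge decomposition gives
\begin{equation}\label{eq:hodge}
d_0(p,\G)=c_0(p,\G),\qquad d_\ld(p,\G)=c_\ld(p,\G)+c_\ld(p-1,\G)\quad(\ld>0).
\end{equation}
The further consequences drawn in \cite{LMR} can also be read off from Corollary~\ref{coro:criterion} and \eqref{eq:hodge}. For instance:
\begin{itemize}
\item $\tau_1$-equivalence implies isospectrality in degrees $0$ and $1$;
\item $p$-isospectrality together with $\tau_{p-1}$- or $\tau_{p+1}$-equivalence implies $\tau_p$-equivalence;
\item $\tau_{p-1}$- and $\tau_{p+1}$-equivalence together with equality of the $p$-th Betti numbers imply $\tau_p$-equivalence.
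\end{itemize}

All of this is proved by the end of Section~\ref{sec:general}. Apart from the decomposition of $R_\G$, which is needed to state the theorem, we use two results from analysis: the spectral theorem for $\Delta$ on a compact manifold, and the analyticity of solutions of elliptic systems. No irreducible representation is constructed and no eigenvalue is computed.

The ideas have well-known sources. The complex $\Omega^\bullet(\pi)$ is the one used in Matsushima's formula (see \cite{BW}). Recognizing a representation from its spherical function goes back to Gelfand and Godement \cite{Go}. That a spherical function is determined, through analyticity, by its eigenvalues under all invariant differential operators is standard; see \cite{RS} for vector bundles. For forms on $\Hy^n$, the eigenforms and spherical functions were studied by Gaillard \cite{Ga} and Pedon \cite{Ped}, and it is known that for generic $p$ the invariant operators are generated by $dd^*$ and $d^*d$ (see \cite{BBK}). G\"unther's spherical means of forms are also closely related (see \cite{Sc}). Thus Lemma~\ref{lem:radial} below belongs to a known theory. Our contribution is to observe that this one uniqueness statement replaces the unitary dual in Theorem~\ref{thm:main}, and to prove it directly, for all degrees and curvatures at once.

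The multiplicity formulas in \cite[Thms.~1.1, 1.3, 1.4]{LMR} are stated in terms of particular models of representations. In view of Theorem~\ref{thm:mult}(i) and \eqref{eq:hodge}, to obtain them we have only to recognize $\pi_{p,\ld}$, which we do by writing down one coclosed eigenform in each model. Let $\sigma_p$ denote the $p$-exterior representation of $M=\Ot(n-1)$. The other notation is recalled in Sections~\ref{sec:compact}--\ref{sec:negative}.

\begin{thm}\label{thm:models}
The representation $\pi_{n,0}$ is the orientation character of $G$, and $\pi_{n,\ld}$ does not exist for $\ld>0$. Let $0\le p\le n-1$.
\begin{enumerate}
\item[(i)] If $X=S^n$ and $\ld>0$, then $\pi_{p,\ld}$ exists if and only if $\ld=(k+p)(k+n-1-p)$ for an integer $k\ge1$. Its restriction to $\SO(n+1)$ then contains the representation of highest weight $k\varepsilon_1+\varepsilon_2+\dots+\varepsilon_{q+1}$, where $q=\min(p,n-1-p)$. Moreover, $\pi_{p,0}$ exists only for $p=0$, when it is trivial.
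\item[(ii)] If $X=\R^n$, then $\pi_{p,0}=\widetilde\tau_p$, and $\pi_{p,4\pi^2r^2}=\pi_{\sigma_p,r}$ for $r>0$.
\item[(iii)] If $X=\Hy^n$ and $\pi_{p,\ld}$ exists, then it is infinitesimally equivalent to the unique irreducible subquotient of $\pi_{\sigma_p,\nu}$ that contains $\tau_p$. Here $\nu^2=\rho_p^2-\ld$ and $\rho_p=|\frac{n-1}2-p|$.
\end{enumerate}
\end{thm}

For harmonic forms on hyperbolic manifolds this leads to a small correction of the formula in the arXiv version of \cite{LMR} (see Remark~\ref{rem:harmonic}). For spheres it gives the following.

\begin{coro}[{\cite[Cor.~1.2]{LMR}}]\label{coro:sphere}
Let $X=S^n$. Then $p$-isospectrality is equivalent to $\tau_p$-equivalence, and isospectrality in degrees $p-1$ and $p+1$ implies isospectrality in degree $p$.
\end{coro}

\section{General setting and preliminaries}\label{sec:prelim}

\subsection{Exterior representations}
We identify $T_oX$ with $\R^n$ and $K$ with $\Ot(n)$. The space $\Ld^p=\bigwedge^p(\C^n)$ has the usual orthonormal basis $e_I$, indexed by the subsets $I\subset\{1,\dots,n\}$ with $p$ elements. In this basis the matrices $\tau_p(k)$ are real and orthogonal, so $\tau_p$ is self-dual. The diagonal matrices in $K$ act on the lines $\C e_I$ by distinct characters, and the permutation matrices permute the lines of a given degree transitively. Hence $\tau_0,\dots,\tau_n$ are irreducible and pairwise inequivalent.

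For $x\in\R^n$, let $\mu_x$ be exterior multiplication by $x$ and let $\iota_x$ be its adjoint. We write $\mu_i$, $\iota_i$ when $x=e_i$. Under the stabilizer $M$ of $e_n$ we have
\begin{equation}\label{eq:branch}
\Ld^p=\operatorname{span}\{e_I:n\notin I\}\oplus\operatorname{span}\{e_I:n\in I\}\simeq\sigma_p\oplus\sigma_{p-1},
\end{equation}
where $\sigma_{-1}=\sigma_n=0$. The two projections are $\iota_n\mu_n$ and $\mu_n\iota_n$. By Schur's lemma they span the commutant of $\tau_p(M)$.

\subsection{Forms with coefficients in a representation}\label{subsec:forms}
We identify a $p$-form $\omega$ on $X$ with the function $\omega(g)=(g^*\omega)_o$ from $G$ to $\Ld^p$. The functions so obtained are those with $\omega(gk)=\tau_p(k)^{-1}\omega(g)$, and pullback by $h\in G$ becomes $(h^*\omega)(g)=\omega(hg)$. Let $X_i\in\mathfrak g$ be the infinitesimal transvection in the direction $e_i$, acting as a left-invariant vector field. Since $\exp(tX_i)$ induces parallel transport along the geodesic tangent to $e_i$, the derivative $X_i\omega$ is a covariant derivative. The usual expressions for $d$ and $d^*$ in an orthonormal frame therefore read
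\begin{equation}\label{eq:d}
d=\sum_i X_i\otimes\mu_i,\qquad d^*=-\sum_i X_i\otimes\iota_i.
\end{equation}

By a \emph{representation} $(\pi,H)$ we mean a continuous representation of $G$ on a Hilbert space, unitary on $K$. Only in Section~\ref{sec:negative} will one fail to be unitary on $G$. Let $H^\infty$ be the space of smooth vectors and set
$$
\Omega^p(\pi)=(H^\infty\otimes\Ld^p)^K.
$$
Its elements are the sums $\omega=\sum_I\omega_I\otimes e_I$ with $\omega_I\in H^\infty$ and
\begin{equation}\label{eq:invariance}
\pi(k)\omega_I=\sum_L\tau_p(k^{-1})_{IL}\,\omega_L\qquad(k\in K).
\end{equation}
The inner product is $\langle\omega,\eta\rangle=\sum_I\langle\omega_I,\eta_I\rangle$. Note that $\Omega^p(\pi)\neq0$ forces $\pi$ to contain $\tau_p$. As $\sum_iX_i\otimes e_i$ is $K$-invariant, \eqref{eq:d} defines operators $d$ and $d^*$ on $\Omega^\bullet(\pi)$, and we put $\Delta=dd^*+d^*d$. The smooth vectors of $R_\G$ are the smooth functions on the compact manifold $\G\ba G$, so $\Omega^\bullet(R_\G)$ is the de Rham complex of $\G\ba X$.

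Given $\omega\in\Omega^p(\pi)$ and $w\in H$, the function
$$
\omega^w(g)=\sum_I\langle\pi(g)\omega_I,w\rangle\,e_I
$$
is a $p$-form on $X$, by \eqref{eq:invariance}. From $X_i\langle\pi(g)v,w\rangle=\langle\pi(g)\pi(X_i)v,w\rangle$ we get
\begin{equation}\label{eq:transfer}
d(\omega^w)=(d\omega)^w,\qquad d^*(\omega^w)=(d^*\omega)^w.
\end{equation}
The forms $\omega^w$ determine $\omega$, so $d^2=0$ and $(d^*)^2=0$ on $\Omega^\bullet(\pi)$. It follows that, for $\ld>0$,
\begin{equation}\label{eq:split}
\{\omega\in\Omega^p(\pi):\Delta\omega=\ld\omega\}=Z^p_\ld(\pi)\oplus dZ^{p-1}_\ld(\pi),
\end{equation}
and that $d$ is injective on $Z^{p-1}_\ld(\pi)$. Indeed, an eigenform satisfies $\ld\omega=d^*d\omega+dd^*\omega$ with $d^*d\omega\in Z^p_\ld(\pi)$ and $d^*\omega\in Z^{p-1}_\ld(\pi)$, while $d^*d=\ld$ on $Z^{p-1}_\ld(\pi)$. Taking $\pi=R_\G$ we obtain \eqref{eq:hodge}, since harmonic forms on a compact manifold are coclosed.

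\section{General case}\label{sec:general}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:mult}. A smooth function $\Phi:G\to\End(\Ld^p)$ is called \emph{radial} if
$$
\Phi(kgk')=\tau_p(k')^{-1}\,\Phi(g)\,\tau_p(k)^{-1}\qquad(k,k'\in K,\ g\in G).
$$
In particular, each column of $\Phi$ is a $p$-form on $X$.

\begin{lemma}\label{lem:radial}
Let $\Phi$ be a radial function whose columns are coclosed $\ld$-eigenforms. If $\Phi(1)=0$, then $\Phi=0$.
\end{lemma}

\begin{proof}
Take normal coordinates $x\in\R^n$ at $o$. Writing the columns of $\Phi$ in the basis $dx_I$, we get a matrix $F(x)$ with $F(0)=0$. The group $K$ acts linearly in these coordinates, so the identity $k^*\Phi=\Phi\,\tau_p(k)^{-1}$ becomes
\begin{equation}\label{eq:equiv}
F(kx)=\tau_p(k)\,F(x)\,\tau_p(k)^{-1}.
\end{equation}
Smooth solutions of a linear elliptic system with analytic coefficients are analytic \cite{MN}. This applies to $\Delta-\ld$ on the connected manifold $X$. So, if $\Phi\ne0$, the Taylor series of $F$ has a first nonzero homogeneous term
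$$
P(x)=\sum_{|\alpha|=j}P_\alpha x^\alpha,\qquad j\ge1.
$$

Let $d_0^*=-\sum_i\iota_i\partial_i$ be the Euclidean codifferential. The leading coefficients of $d^*-d_0^*$ vanish at $0$, so this operator does not lower the order of vanishing there. The terms of degree $j-1$ in $d^*F=0$, and of degree $j-2$ in $d^*dF=\ld F$, thus give
\begin{equation}\label{eq:leading}
d_0^*P=0,\qquad d_0^*dP=0.
\end{equation}

The polynomial $P$ also satisfies \eqref{eq:equiv}. Taking $k=-\mathrm{Id}$ we see that $j$ is even, so $j\ge2$. Taking $k\in M$ we see from \eqref{eq:branch} that $P(e_n)=a\,\iota_n\mu_n+b\,\mu_n\iota_n$ for some $a,b\in\C$. Since $K$ is transitive on the unit sphere,
$$
P(x)=|x|^{j-2}(a\,\iota_x\mu_x+b\,\mu_x\iota_x).
$$
Take adjoints in this polynomial identity and substitute $\partial_i$ for $x_i$. The matrices $\iota_x\mu_x$ and $\mu_x\iota_x$ are self-adjoint, and the substitution turns $\mu_x$ into $d$ and $\iota_x$ into $-d_0^*$. Hence
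$$
\sum_{|\alpha|=j}P_\alpha^*\,\partial^\alpha=-\Big(\sum_i\partial_i^2\Big)^{j/2-1}\big(\bar a\,d_0^*d+\bar b\,dd_0^*\big).
$$
Now apply both sides to $P$, as in the definition of the Fischer inner product. By \eqref{eq:leading} the result is $\sum_\alpha\alpha!\,P_\alpha^*P_\alpha=0$. Thus $P=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:coeff}
Let $\pi$, $\pi'$ be representations, and let $\omega\in Z^p_\ld(\pi)$, $\eta\in\Omega^p(\pi)$, $\omega'\in Z^p_\ld(\pi')$, $\eta'\in\Omega^p(\pi')$. If $\langle\omega,\eta\rangle=\langle\omega',\eta'\rangle$, then
$$
\langle\pi(g)\omega_I,\eta_J\rangle=\langle\pi'(g)\omega'_I,\eta'_J\rangle\qquad\text{for all $g\in G$ and all $I,J$.}
$$
\end{prop}

\begin{proof}
Let $\Phi(g)$ and $\Phi'(g)$ be the matrices whose $(I,J)$ entries are the two sides. They are radial by \eqref{eq:invariance}. Their columns are coclosed $\ld$-eigenforms by \eqref{eq:transfer}. The matrices $\Phi(1)$ and $\Phi'(1)$ commute with $\tau_p(K)$, so they are scalar, and by hypothesis they have the same trace. Lemma~\ref{lem:radial} applies to $\Phi-\Phi'$.
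\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $\pi,\pi'\in\widehat G$, and suppose that $\omega\in Z^p_\ld(\pi)$ and $\omega'\in Z^p_\ld(\pi')$ are unit vectors. Fix $I$ with $\omega_I\ne0$. By Proposition~\ref{prop:coeff}, $\langle\pi(g)\omega_I,\omega_I\rangle=\langle\pi'(g)\omega'_I,\omega'_I\rangle$ for all $g$. So $\pi(g)\omega_I\mapsto\pi'(g)\omega'_I$ extends linearly to an isometry that commutes with $G$. Its domain and range are dense by irreducibility, hence $\pi\simeq\pi'$. This proves uniqueness.

If $\eta\in\Omega^p(\pi)$ is orthogonal to $\omega$, the same proposition with $\eta'=0$ shows that every $\eta_J$ is orthogonal to all the vectors $\pi(g)\omega_I$. Thus $\eta=0$, and
\begin{equation}\label{eq:line}
\Omega^p(\pi_{p,\ld})=Z^p_\ld(\pi_{p,\ld})\quad\text{has dimension one.}
\end{equation}

Now write $L^2(\G\ba G)$ as a Hilbert sum of irreducible subspaces $H_s$. The orthogonal projections $Q_s$ onto them commute with $G$, so they preserve smooth vectors and commute with $d$ and $d^*$. The finite-dimensional space $Z^p_\ld(R_\G)$ is therefore the direct sum of the spaces $Z^p_\ld(H_s)$. Such a space is a line if $H_s\simeq\pi_{p,\ld}$ and is zero otherwise. This proves (i).

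The first assertion in (ii) holds because $Z^p_\ld(\pi_{p,\ld})\neq0$ and, for $\ld>0$, $dZ^{p-1}_\ld(\pi_{p-1,\ld})\ne0$. For the second, suppose that $H_s$ contains $\tau_p$. Then $(H_s\otimes\Ld^p)^K$ is a nonzero space of square integrable $p$-forms on $\G\ba X$. The eigenforms span a dense subspace of the square integrable $p$-forms, so $Q_s$ cannot annihilate all of them. By \eqref{eq:split}, $Q_s$ is nonzero on some $Z^p_\ld(R_\G)$ with $\ld\ge0$ or on some $Z^{p-1}_\ld(R_\G)$ with $\ld>0$. Accordingly, $H_s\simeq\pi_{p,\ld}$ or $H_s\simeq\pi_{p-1,\ld}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:criterion} and Theorem~\ref{thm:main}]
By Theorem~\ref{thm:mult}(ii), $\tau_p$-equivalence means that $n_{\G_1}$ and $n_{\G_2}$ agree on the $\pi_{p,\ld}$ with $\ld\ge0$ and on the $\pi_{p-1,\ld}$ with $\ld>0$. By Theorem~\ref{thm:mult}(i), this is the corollary. Condition (b) of Theorem~\ref{thm:main} therefore says that $c_\ld(q,\G_1)=c_\ld(q,\G_2)$ for all $\ld\ge0$ and $q\le p$. Condition (a) says the same, by \eqref{eq:hodge} and induction on $q$.
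\end{proof}

\section{Compact case}\label{sec:compact}

The rest of the paper is devoted to Theorem~\ref{thm:models} and Corollary~\ref{coro:sphere}. The assertions in degree $n$ are clear: a coclosed $n$-form is harmonic, and the orientation character restricts to $\tau_n$ and is annihilated by $\mathfrak g$. In the other degrees, one standard formula serves for all three geometries.

\begin{lemma}\label{lem:warped}
Let $(Y,g_Y)$ be a Riemannian manifold of dimension $\ell$, and give the product of an interval with $Y$ the metric $dt^2+f(t)^2g_Y$. If $\alpha$ is a $p$-form on $Y$ and $u=u(t)$, then $d^*(u\alpha)=uf^{-2}d_Y^*\alpha$. If moreover $d_Y^*\alpha=0$, then
$$
\Delta(u\alpha)=-f^{2p-\ell}\big(f^{\ell-2p}u'\big)'\alpha+uf^{-2}\Delta_Y\alpha.
$$
\end{lemma}

\begin{proof}
On the slice at height $t$, the $L^2$ product of $p$-forms is $f^{\ell-2p}$ times that of $Y$. Pairing with the differential of a test form gives the first formula. When $d_Y^*\alpha=0$, the same pairing and an integration by parts in $t$ give $d^*(u'\,dt\wedge\alpha)=-f^{2p-\ell}(f^{\ell-2p}u')'\alpha$. It remains to apply $d^*$ to $d(u\alpha)=u'\,dt\wedge\alpha+u\,d\alpha$.
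\end{proof}

Let now $X=S^n$ and $G=\Ot(n+1)$. We use the classical description of eigenforms by polynomial forms (see \cite{IT}), and prove the part of it that we need. Put $z_a=x_{2a-1}+ix_{2a}$ for $1\le a\le\frac{n+1}2$. Let $\varepsilon_a$ be the weight of $z_a$ under the standard maximal torus of $\SO(n+1)$, with the ordering $\varepsilon_1>\varepsilon_2>\cdots>0$.

\begin{proof}[Proof of Theorem~\ref{thm:models}(i)]
Let $E$ be the space of coclosed $\ld$-eigenforms of degree $p$ on $S^n$, with the natural action of $G$. By the Peter--Weyl theorem, $E\simeq\bigoplus_{\pi\in\widehat G}\pi^*\otimes Z^p_\ld(\pi)$. So $\pi_{p,\ld}$ exists exactly when $E\ne0$, and then $E\simeq\pi_{p,\ld}^*$ by \eqref{eq:line}. As $E$ is stable under complex conjugation, $E\simeq\pi_{p,\ld}$. The assertion for $\ld=0$ follows from the cohomology of $S^n$. Assume $\ld>0$.

For a $p$-form $\alpha$ on $S^n$ and $k\in\R$, consider $\beta=|x|^{k+p}\alpha$ on $\R^{n+1}\smallsetminus\{0\}$. The forms so obtained are those that satisfy $\iota_x\beta=0$ and have coefficients homogeneous of degree $k$. By Lemma~\ref{lem:warped} with $f(t)=t$, the form $\beta$ is coclosed and harmonic if and only if $\alpha$ is a coclosed eigenform with eigenvalue $(k+p)(k+n-1-p)$.

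Suppose that $0\ne\alpha\in E$, and let $k>-\frac{n-1}2$ be the larger root of $(k+p)(k+n-1-p)=\ld$. The coefficients of $\beta$ are then harmonic, so $k(k+n-1)$ is an eigenvalue of $S^n$ on functions. These eigenvalues are the numbers $h(h+n-1)$ with $h=0,1,2,\dots$, hence $k$ is a nonnegative integer. If $k=0$, then $\beta$ is constant, and $\iota_x\beta=0$ forces $p=0$ and $\ld=0$. Thus $k\ge1$.

Conversely, let $\ld=(k+p)(k+n-1-p)$ with $k\ge1$ an integer. The operator $*d$ is an $\SO(n+1)$-isomorphism between the spaces $E$ in degrees $p$ and $n-1-p$, so we may assume $p\le\frac{n-1}2$. Take
$$
\beta=\iota_x\big(z_1^{k-1}\,dz_1\wedge\dots\wedge dz_{p+1}\big)\neq0.
$$
This form is harmonic and coclosed, because the $dz_a$ span an isotropic subspace for the complex bilinear extension of the metric. Its coefficients have degree $k$, and $\iota_x\beta=0$. So it restricts to a nonzero element of $E$. The form in parentheses is a highest weight vector of weight $k\varepsilon_1+\varepsilon_2+\dots+\varepsilon_{p+1}$, and both $\iota_x$ and restriction are equivariant.
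\end{proof}

For $n$ odd, the positive eigenvalues on coclosed forms of degrees $p-1$ and $p$ are distinct, by the same calculation as in \cite{LMR}. An equality $(h+p-1)(h+n-p)=(k+p)(k+n-1-p)$ with $h,k\ge1$ can be rewritten as
$$
(h-k)(h+k+n-1)=n-2p.
$$
The right side is nonzero and has absolute value at most $n$, which is impossible for the left side. Hence, for each $\ld>0$, at most one of $\pi_{p,\ld}$ and $\pi_{p-1,\ld}$ exists. Together with Theorem~\ref{thm:mult}(i) and \eqref{eq:hodge}, this gives \cite[Thm.~1.1]{LMR}.

\begin{proof}[Proof of Corollary~\ref{coro:sphere}]
By Corollary~\ref{coro:criterion} and \eqref{eq:hodge}, $\tau_p$-equivalence implies $p$-isospectrality. If $n$ is even, the only groups are $\{\mathrm{Id}\}$ and $\{\pm\mathrm{Id}\}$. Weyl's law distinguishes their quotients in every degree, and both assertions follow.

Let $n$ be odd. By the preceding paragraph, the $p$-spectrum determines each term in \eqref{eq:hodge} separately, so the first assertion follows from Corollary~\ref{coro:criterion}. Likewise, for $\ld>0$, the $(p-1)$-spectrum determines $c_\ld(p-1,\G)$ and the $(p+1)$-spectrum determines $c_\ld(p,\G)$; recall that $c_\ld(-1,\G)=c_\ld(n,\G)=0$. Finally, an element of $\Ot(n+1)$ of determinant $-1$ has a fixed point on $S^n$. Thus $\G\ba S^n$ is orientable and has the Betti numbers of $S^n$, so $d_0(p,\G)$ does not depend on $\G$.
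\end{proof}

\section{Flat case}\label{sec:flat}

Here $X=\R^n$ and $G=\Ot(n)\ltimes\R^n$. We begin with an observation that will be used again in the next section. Let $B\subset G$ be a closed subgroup with $G=BK$, and let $\chi$ be a representation of $B$ on a finite-dimensional space $V$, unitary on $B\cap K$. Let $\pi$ act by right translations on the functions $\varphi:G\to V$ with $\varphi(bg)=\chi(b)\varphi(g)$, with the norm of $L^2(K,V)$. Smooth functions of this kind are smooth vectors. Therefore a $V$-valued $p$-form $\theta$ on $X$ such that
\begin{equation}\label{eq:induced}
b^*\theta=\chi(b)\theta\qquad(b\in B)
\end{equation}
is an element of $\Omega^p(\pi)$. By \eqref{eq:d}, the operators $d$ and $d^*$ act on it in the usual way.

Write the points of $X$ as $(y,t)\in\R^{n-1}\times\R$. For $s\in\C$ and $p\le n-1$, consider the form
\begin{equation}\label{eq:wave}
\theta_s=e^{st}\sum_{I\subset\{1,\dots,n-1\},\ |I|=p}e_I\otimes dy_I,
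\end{equation}
which takes values in the space of $\sigma_p$. Let $B$ consist of the maps $b(y,t)=(my+v,t+u)$ with $m\in M$, $v\in\R^{n-1}$, $u\in\R$. For $r>0$, the choice $\chi(b)=e^{2\pi iru}\sigma_p(m)$ gives the irreducible unitary representation denoted by $\pi_{\sigma_p,r}$ in \cite{LMR}. The representation $\widetilde\tau_p$ is the extension of $\tau_p$ to $G$ that is trivial on translations.

\begin{proof}[Proof of Theorem~\ref{thm:models}(ii)]
The $X_i$ act by zero in $\widetilde\tau_p$, so $Z^p_0(\widetilde\tau_p)=\Omega^p(\widetilde\tau_p)\ne0$. For $s=2\pi ir$, the form $\theta_s$ satisfies \eqref{eq:induced}. By Lemma~\ref{lem:warped} with $f=1$, it is coclosed and has eigenvalue $4\pi^2r^2$. Both identifications now follow from the uniqueness in Theorem~\ref{thm:mult}.
\end{proof}

With Theorem~\ref{thm:mult}(i) and \eqref{eq:hodge}, this gives \cite[Thm.~1.3]{LMR}.

\section{Negative curvature case}\label{sec:negative}

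We realize $\Hy^n$ as $\R^{n-1}\times\R$ with the metric $e^{-2t}|dy|^2+dt^2$, and we set $\rho=\frac{n-1}2$. The maps $b(y,t)=(e^umy+v,t+u)$ form a minimal parabolic subgroup $B=MAN$ of $G$. For $\nu\in\C$, the principal series representation $\pi_{\sigma_p,\nu}$ is obtained as in Section~\ref{sec:flat} from $\chi(b)=e^{(\nu+\rho)u}\sigma_p(m)$. By Frobenius reciprocity and \eqref{eq:branch}, it contains $\tau_p$ exactly once. So exactly one of its irreducible subquotients contains $\tau_p$.

\begin{proof}[Proof of Theorem~\ref{thm:models}(iii)]
The form \eqref{eq:wave} now satisfies $b^*\theta_s=e^{(s+p)u}\sigma_p(m)\theta_s$, so it lies in $\Omega^p(\pi_{\sigma_p,\nu})$ for $s=\nu+\rho-p$. By Lemma~\ref{lem:warped} with $f=e^{-t}$, it is coclosed and has eigenvalue
$$
s(n-1-2p-s)=(\rho-p)^2-\nu^2=\ld.
$$
Let $\theta$ be a multiple of $\theta_s$ of norm one, let $\omega\in Z^p_\ld(\pi_{p,\ld})$ have norm one, and fix $I$ with $\omega_I\ne0$. By Proposition~\ref{prop:coeff},
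$$
\varphi(g):=\langle\pi_{p,\ld}(g)\omega_I,\omega_I\rangle=\langle\pi_{\sigma_p,\nu}(g)\theta_I,\theta_I\rangle.
$$
Let $W\ne0$ be the $(\mathfrak g,K)$-module generated by $\varphi$ under right translations. By the second expression, $W$ is a quotient of the submodule of $\pi_{\sigma_p,\nu}$ generated by $\theta_I$. By the first, it is a quotient of the submodule of $\pi_{p,\ld}$ generated by $\omega_I$. A general theorem of Harish-Chandra says that the $K$-finite vectors of an irreducible unitary representation of $G$ form an irreducible $(\mathfrak g,K)$-module (see \cite[\S3.4]{Wa}). Hence $W$ is the module of $K$-finite vectors of $\pi_{p,\ld}$, and it contains $\tau_p$.
\end{proof}

For $\ld>0$ we may take $\nu\in i\R_{\ge0}\cup(0,\rho_p)$, and then $\nu\ne\rho_p$. In this range $\pi_{\sigma_p,\nu}$ is one of the irreducible principal or complementary series representations that appear in the statement of \cite[Thm.~1.4]{LMR} (see \cite{KS}). We thus obtain the formula given there,
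$$
d_\ld(p,\G)=n_\G\Big(\pi_{\sigma_p,\sqrt{\rho_p^2-\ld}}\Big)+n_\G\Big(\pi_{\sigma_{p-1},\sqrt{\rho_{p-1}^2-\ld}}\Big),
$$
where a term with $\sigma_{-1}$ or $\sigma_n$ is omitted.

\begin{rem}\label{rem:harmonic}
For $\ld=0$, Theorem~\ref{thm:mult} says that the $p$-th Betti number of $\G\ba\Hy^n$ is the single multiplicity $n_\G(\pi_{p,0})$. The subquotient of $\pi_{\sigma_p,\rho_p}$ that contains $\tau_p$ is called $J_{\sigma_p,\rho_p}$ in \cite{LMR} when $p<\frac n2$, and $D^+_{n/2}\oplus D^-_{n/2}$ when $p=\frac n2$. For $p>\frac n2$, the representation $\pi_{p,0}$ is the twist of $\pi_{n-p,0}$ by the orientation character. Indeed, in a unitary representation $d^*$ is adjoint to $d$, so harmonic forms are closed as well as coclosed, and the Hodge star preserves this property.

For $p\ne\frac n2$, the arXiv version of \cite[Thm.~1.4]{LMR} gives the Betti number as $n_\G(J_{\sigma_p,\rho_p})+n_\G(J_{\sigma_{p-1},\rho_{p-1}})$. Only the representation that contains $\tau_p$ should be counted. For example, when $n=3$ and $p=1$ the second term is the multiplicity of the trivial representation, which is $1$, whereas the Seifert--Weber manifold has first Betti number $0$.
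\end{rem}

\end{document}
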